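# Transport coefficients of heavy quarks and antiquarks at finite quark chemical potential beyond the Born approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy-quark diffusion and energy loss at finite temperature $T$ and quark chemical potential $\mu$ are studied in weakly coupled QCD. Elastic Born amplitudes give equal coefficients for charm and anticharm, and a spatial diffusion coefficient $D_s$ that is even in $\mu$. We show that three-gluon exchange removes this degeneracy. The difference of the momentum diffusion coefficients is obtained in closed form at leading order, $g^6$, and at next-to-leading order, $g^7$, for any $\mu/T$. The first dependence of $D_s$ on $\mu$ is therefore linear. We also obtain the leading difference in energy loss at any velocity. For massive quasi-particles with a screened interaction we prove that the third-order term makes charm diffuse faster than anticharm at every $\mu>0$.

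---

The beam energy scan at the Relativistic Heavy-Ion Collider and the programme at FAIR explore strongly interacting matter with a large net baryon density. Charm quarks are created in pairs at the start of a collision and probe the quark-gluon plasma throughout its expansion. Their motion is governed by the spatial diffusion coefficient $D_s$ and the energy loss $dE/dx$. In a medium with more quarks than antiquarks, no symmetry requires these quantities to be the same for a heavy quark $Q$ and its antiquark $\bar Q$.

Berrehrah et al. [1] calculated both quantities at finite $\mu$ from Born matrix elements, in the dynamical quasi-particle model (DQPM) and in perturbative QCD. The DQPM calculation was later extended, also to radiative processes [2]. Finite $\mu$ has further been treated with hard thermal loops (HTL) [3] and holographically [4]. At $\mu=0$ the momentum diffusion coefficient is known at order $g^4$ [5], at order $g^5$ [6], and on the lattice [7]. Elastic Born cross sections cannot distinguish $Q$ from $\bar Q$. A difference was predicted in a model with $D$-meson resonances [8], but to our knowledge it has not been calculated in QCD.

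In this Letter we calculate the first two orders of this difference. It is the colour analogue of the Barkas effect, the dependence of stopping power on the sign of the charge [9]. In an electron gas that effect arises from second-Born scattering and nonlinear screening [10,11], and we take over this decomposition. The charge-conjugation-odd gluon vertex of dense QCD was studied by Bödeker and Laine [12]. The new elements are the isolation of the contributing QCD diagram and its evaluation through order $g^7$.

We consider $N$ colours and $N_f$ massless flavours with chemical potentials $\mu_f$. The heavy-quark mass $M_Q$ is taken to infinity, and we expand in $g$ at fixed $\mu_f/T$, with $\alpha_s=g^2/4\pi$. The Debye mass $m$ is given by

$$
m^2=g^2\Big[\Big(\frac N3+\frac{N_f}{6}\Big)T^2+\sum_f\frac{\mu_f^2}{2\pi^2}\Big]. \tag{1}
$$

With $n_f,\bar n_f=1/(e^{(E\mp\mu_f)/T}+1)$ we define

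$$
w_f^\pm=n_f(1-n_f)\pm\bar n_f(1-\bar n_f). \tag{2}
$$

The momentum diffusion coefficient is the correlator of the force on a static quark [13],

$$
\kappa=\frac13\int dt\,\langle F_i(t)F_i(0)\rangle,\qquad \mathbf F=g\,\mathbf E^aT^a, \tag{3}
$$

where the colour generators $T^a$ evolve with the Wilson line. We write $\kappa_Q=\kappa_++\kappa_-$ and $\kappa_{\bar Q}=\kappa_+-\kappa_-$. Charge conjugation reverses all $\mu_f$, so $\kappa_+$ is even and $\kappa_-$ is odd under this reversal. Since $D_s=2T^2/\kappa$,

$$
\mathcal A\equiv\frac{D_s^Q-D_s^{\bar Q}}{D_s^Q+D_s^{\bar Q}}=-\frac{\kappa_-}{\kappa_+}. \tag{4}
$$

The even part follows from known results. The order-$g^5$ term of Ref. [6] is built from HTL propagators and vertices, which depend on $\mu_f$ only through $m$. The same observation has been used for the shear viscosity [14]. Inserting the finite-$\mu$ distributions in the Born term gives, through order $g^5$,

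$$
\kappa_+=\frac{g^4C_F}{12\pi^3}\int_0^\infty dp\,p^2\Big[2Nn_g(1+n_g)+\sum_fw_f^+\Big]\Big(\ln\frac{2p}{m}-1\Big)+C\,\frac{g^4C_FN\,T^2m}{18\pi}. \tag{5}
$$

Here $n_g$ is the Bose distribution, $C_F=(N^2-1)/2N$, and $C=2.3302$ [6].

For $\kappa_-$ we must first find all diagrams that contribute through order $g^7$. This needs care, because Bose enhancement makes an ordinary soft gluon loop cost only one power of $g$. We use the power counting of the real-time HTL theory [6,15]. Let $A_r$ and $A_a$ be the average and the difference of the fields on the two branches of the time contour. Soft fields vary over times and distances $1/m$, and have amplitudes $A_r\sim(Tm)^{1/2}$ and $A_a\sim(m/T)A_r$. They couple to the heavy quark, or to a plasma quark of momentum $\sim T$, in two ways.

The first is parallel transport by $A_r$, with weight $gA_r/m\sim g^{1/2}$. Each additional leg on a soft gluon vertex has the same weight. Parallel transport rotates generators by adjoint Wilson lines, which are identical for particles and antiparticles.

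Every other coupling places an additional generator in the colour trace, and we call it an insertion. The soft insertions are:

- the coupling to $A_a$, with weight $gA_a/m$;
- the Lorentz-force term of the kinetic equation [12], with weight $gA_r/T$;
- a soft force operator in Eq. (3), whose impulse in units of $T$ is $gA_r/T$.

All three weights are of order $g^{3/2}$, and higher gradient corrections are no larger. A Debye volume contains $\sim g^{-3}$ quarks. A quark loop with two soft insertions is therefore of order one and is resummed into the HTL propagators and vertices. We also count each hard gluon attached to a line as an insertion.

Because ${\rm tr}\,T^a=0$ and ${\rm tr}\,T^aT^b=\delta^{ab}/2$, a line with fewer than three insertions does not distinguish particles from antiparticles. Now $\kappa_-$ is odd both under $Q\leftrightarrow\bar Q$ and under $\mu_f\to-\mu_f$. It thus needs at least three insertions on the heavy line and at least three on one quark loop. The momenta entering the heavy line sum to zero, so a single hard gluon cannot be attached to it. Three cases remain.

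1. **No hard gluon is attached.** The soft Born term is of order $g^4$, and the two extra insertions cost $g^3$. This gives $g^7$. Parallel transport and further soft vertices raise the order.
2. **Two hard gluons are attached.** If the hard process is Born scattering, of order $g^4$, both extra insertions are soft and again cost $g^3$. The order $g^7$ is reached only if one soft gluon joins the heavy line to the scattered quark. If the hard process is of order $g^6$, the soft insertion on the heavy line and the other end of that gluon cost at least $g^2$.
3. **Three or more hard gluons are attached.** The hard process is at least of order $g^6$. It is local on the soft scale and summed over colours, so pure parallel transport cancels between the two branches. A soft correction needs an insertion and a second vertex, which cost at least $g^2$.

Fields with momenta $k\ll m$ do not alter this conclusion. They are absent from $\kappa$ at orders $g^4$ and $g^5$ [6], and the weight $g(k/T)^{1/2}$ of an insertion only decreases with $k$.

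Through order $g^7$, only one topology is left: a quark loop joined to the heavy line by three screened gluons. In ${\rm tr}\,T^aT^bT^c=(d^{abc}+if^{abc})/4$ only the $d^{abc}$ part is odd under charge conjugation. Summing over light-quark colours and averaging over heavy-quark colours gives

$$
\mathcal C=\frac{d^{abc}d^{abc}}{16N}=\frac{(N^2-1)(N^2-4)}{16N^2}, \tag{6}
$$

which equals $5/18$ for $N=3$.

Since $d^{abc}$ is symmetric, the ordering along the Wilson line is irrelevant and the diagram is that of an Abelian static charge. All three gluons then have zero frequency, and only the gauge-independent propagator $G(k)=1/(k^2+m^2)$ of $A_0$ appears. This form can be used at hard $k$ as well, where the self-energy is a higher-order correction.

Two of the gluons end on the force operators. The third supplies the mean potential $\bar\phi^a=g^2T^aG(r)$, where $\phi=gA_0$ and $G(r)=e^{-mr}/4\pi r$. To first order in $\bar\phi$, the zero-frequency fluctuation of the potential obeys Gauss's law,

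$$
(-\nabla^2+m^2)\,\delta\phi^a=g^2\big[\xi^a+\chi^{abc}\bar\phi^b\delta\phi^c\big],\qquad \chi^{abc}=\frac{d^{abc}}{2\pi^2}\sum_f\mu_f. \tag{7}
$$

Here $\xi^a$ is the charge fluctuation of independent particles moving in the mean potential. The static vertex $\chi^{abc}$ follows by expanding $\sum_f{\rm tr}[T^a\rho(\mu_f-\phi^bT^b)]$, with $\rho(\mu)=\mu T^2/3+\mu^3/3\pi^2$. It agrees with Ref. [12]. Solving Eq. (7) by iteration and using $G\nabla G=\nabla G^2/2$, we find

$$
\mathbf F=-T^a\nabla\delta\phi^a(0)=\int d^3x\;\xi^a\,\nabla\Big[g^2T^aG+\frac{g^6}{2}\chi^{abc}T^bT^c\,(G*G^2)\Big], \tag{8}
$$

where $*$ is a spatial convolution. Hence $\kappa_-=\kappa_{\rm nl}+\kappa_{\rm sc}$. The nonlinear-screening term $\kappa_{\rm nl}$ is the interference of the two terms in the bracket. The scattering term $\kappa_{\rm sc}$ comes from the first term alone, through the change of the correlator of $\xi^a$ in the mean potential.

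For $\kappa_{\rm nl}$ we need the unperturbed noise of quarks and gluons, $\int dt\,\langle\xi^a\xi^b\rangle_k=\delta^{ab}\pi Tm^2/(g^2k)$. We also need the Fourier transform of $G^2(r)$,

$$
B(k)=\frac{1}{4\pi k}\arctan\frac{k}{2m}. \tag{9}
$$

Equations (3) and (8) then give

$$
\kappa_{\rm nl}=\frac{g^6\mathcal C\,Tm^2}{3\pi^3}\sum_f\mu_f\int_0^\infty dk\,k^3G(k)^2B(k)=\frac{16}{3\pi}\,\mathcal C\alpha_s^3\,J\,mT\sum_f\mu_f, \tag{10}
$$

where

$$
J=\int_0^\infty\frac{x^2\arctan(x/2)}{(1+x^2)^2}\,dx=\frac K2+\frac{\ln2}{3},
$$

$$
K=\int_0^\infty\frac{\arctan(x/2)}{1+x^2}\,dx=\frac{\ln2\,\ln3}{2}+\sum_{n=1,3,5,\dots}\frac{1}{2^nn^2}=0.89608. \tag{11}
$$

The first relation is an integration by parts. The second follows from $\partial_s\int_0^\infty dx\,\arctan(sx)/(1+x^2)=-\ln s/(1-s^2)$. The integrals converge at momenta of order $m$, which justifies the soft forms of the vertex and the noise.

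For $\kappa_{\rm sc}$ we need free quarks in the potential $V=\lambda e^{-mr}/r$, at third order in $\lambda$. Translating the potential shows that $\langle\mathbf p',{\rm out}|\nabla V|\mathbf p,{\rm in}\rangle=i\mathbf q\,\mathcal T$, where $\mathbf q=\mathbf p'-\mathbf p$ and $\mathcal T$ is the exact amplitude. The force correlator is therefore the mean squared momentum transfer per unit time, as in the theory of electronic friction [16]. The colour sum replaces $\lambda^3$ by $\mathcal C\alpha_s^3$ for quarks and by $-\mathcal C\alpha_s^3$ for antiquarks, so that

$$
\kappa_{\rm sc}=\frac{\mathcal C\alpha_s^3}{3\pi^2}\sum_f\int_0^\infty dp\,p^2\,w_f^-\,S(p),\qquad \lambda^3S(p)=\frac pE\int d\sigma_3\,q^2, \tag{12}
$$

with $d\sigma_3$ the third-order cross section.

For later use we allow a light-quark mass $M_q$. Let $H_{\mathbf l}=\gamma^0(\boldsymbol\gamma\cdot\mathbf l+M_q)$, $E^2=p^2+M_q^2$ and $u^\dagger u=1$. Then $d\sigma/d\Omega=(E/2\pi)^2|\mathcal T|^2$, and through second order

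$$
\mathcal T=4\pi\lambda\,G(q)\,u'^\dagger u-(4\pi\lambda)^2\int\frac{d^3l}{(2\pi)^3}\frac{u'^\dagger(E+H_{\mathbf l})u}{d_1d_2d_3}. \tag{13}
$$

The denominators are $d_1=(\mathbf l-\mathbf p)^2+m^2$, $d_2=(\mathbf l-\mathbf p')^2+m^2$ and $d_3=l^2-p^2-i0$.

With $\mathbf P=(\mathbf p+\mathbf p')/2$, the spin-averaged trace in the interference term is $(P^2+2M_q^2+\mathbf P\cdot\mathbf l)/E$. We use $P^2=p^2-q^2/4$ and $4\mathbf P\cdot\mathbf l=4p^2+2m^2+2d_3-d_1-d_2$ to obtain

$$
\frac{d\sigma_3}{d\Omega}=-32\pi\lambda^3E\,G(q)\,W,\qquad W=\Big(2E^2-\frac{q^2}{4}+\frac{m^2}{2}\Big)I+\frac{B(q)-B_0}{2}. \tag{14}
$$

Here $I$ and $B_0$ are the real parts of the loop integrals of $1/(d_1d_2d_3)$ and $1/(d_1d_3)$. They were evaluated by Dalitz [17]:

$$
I=\frac{1}{4\pi qR}\arctan\frac{mq}{2R},\qquad B_0=\frac{1}{8\pi p}\arctan\frac{2p}{m},\qquad R^2=m^4+4m^2p^2+p^2q^2. \tag{15}
$$

For $m\to0$, Eq. (14) reduces to the McKinley–Feshbach term $-2\pi\lambda^3E(1-q/2p)/q^3$ [18]. The angular integration in Eq. (12) gives

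$$
S(p)=-\frac{64\pi^2}{p}\int_0^{2p}dq\,q^3G(q)\,W. \tag{16}
$$

We now set $M_q=0$ and expand in $m/p$. Up to relative corrections of order $m^2/p^2$, uniformly in $q$, one has $I=m/[8\pi p^2(q^2+4m^2)]$. The three parts of $W$ then contribute

$$
\begin{aligned}
\int_0^{2p}dq\,q^3G\,\Big(2p^2-\frac{q^2}{4}+\frac{m^2}{2}\Big)I&=\frac{m}{4\pi}\Big[\ln\frac{2p}{m}-\frac43\ln2-\frac14\Big],\\
\frac12\int_0^{2p}dq\,q^3G\,B&=\frac p8-\frac{m}{4\pi}\Big[\ln\frac pm+1+\frac K2\Big],\\
-\frac{B_0}{2}\int_0^{2p}dq\,q^3G&=-\frac{p}{16}+\frac{m}{16\pi},
\end{aligned} \tag{17}
$$

with errors of order $(m^2/p)\ln(p/m)$. In the second line we used $q^2G=1-m^2G$. The logarithms cancel in the sum, and

$$
S(p)=-4\pi^2+16\pi(1+J)\frac mp+O\Big(\frac{m^2}{p^2}\ln\frac pm\Big). \tag{18}
$$

The soft part of this result can be checked classically. The first two orders of the eikonal phase at impact parameter $b$ are $\delta=-\int dz\,V-(b/2p)\,\partial_b\int dz\,V^2$ [19]. In Fourier space, the $\lambda^3$ term of $\int d^2b\,|\nabla\delta|^2$ has the integrand of Eq. (16) with $W=B/2+m/[4\pi(q^2+4m^2)]$. This is the limit $q,m\ll p$ of Eq. (14).

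The function $S$ is bounded, and $w_f^-=O(p)$ at small $p$. The expansion (18) may therefore be used inside Eq. (12), with a relative error of order $g^2\ln(1/g)$. Integration by parts gives $\int dp\,p\,w_f^-=T\mu_f$ and $\int dp\,p^2w_f^-=2T^3\Phi(\mu_f/T)$, where

$$
\Phi(x)={\rm Li}_2(-e^{-x})-{\rm Li}_2(-e^{x})=2x\ln2+O(x^3). \tag{19}
$$

Adding Eq. (10), we arrive at our main result:

$$
\boxed{\;\kappa_Q-\kappa_{\bar Q}=-\frac{16}{3}\,\mathcal C\,\alpha_s^3T^3\sum_f\Big[\Phi\Big(\frac{\mu_f}{T}\Big)-c\,\frac{m\,\mu_f}{T^2}\Big]+o(g^7)\;} \tag{20}
$$

$$
c=\frac2\pi\Big(1+K+\frac23\ln2\Big)=1.5013.
$$

For $N=3$ the prefactor $16\,\mathcal C/3$ is $40/27$. The result vanishes for $N=2$, as it must, because the fundamental representation of SU(2) is equivalent to its conjugate. Equations (5) and (20) give $D_s$ for both $Q$ and $\bar Q$, with the even and the odd part each at next-to-leading order.

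For three colours and three flavours with $\mu_f=\mu=\mu_B/3$, the asymmetry at small $\mu_B$ is

$$
\mathcal A=\frac{5\ln2}{18\pi}\,\alpha_s\,\frac{\mu_B}{T}\;\frac{1-1.326\,g+\dots}{\ln(1/g)+0.074+1.903\,g+\dots}. \tag{21}
$$

At weak coupling charm diffuses faster than anticharm. The anticharm quark meets the excess quarks in the strongly attractive singlet channel, and attraction increases the transport cross section.

The extremum of $D_s$ also moves away from $\mu=0$. Let $L=\ln(\pi T/m)-\gamma_E$. Expanding the leading term of Eq. (5) in $\mu_f$, including the change of $m$, gives $\kappa_+(\mu)-\kappa_+(0)=(4\alpha_s^2C_FT/3\pi)\,L\sum_f\mu_f^2$. Together with the linear term of Eq. (20), this places the maximum of $D_s^Q$ at

$$
\mu_*=\frac{5\pi\ln2}{12}\,\frac{\alpha_sT}{L} \tag{22}
$$

to leading order. The maximum of $D_s^{\bar Q}$ lies at $-\mu_*$. For $|\mu|<2\mu_*$ the new term exceeds the whole $\mu$ dependence of the Born result.

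The expansion converges slowly, as it does for $\kappa_+$ [6]. The two terms in the numerator of Eq. (21) become equal at $\alpha_s\simeq0.045$. Equation (20) thus establishes the splitting and its first two coefficients, but it does not fix the sign or the size near the crossover temperature $T_c$.

A statement that needs no expansion in $m/T$ is possible in the quasi-particle description of Ref. [1]. For zero widths and $M_Q\to\infty$, the heavy–light interaction of that model is a Yukawa potential with $m$ equal to the gluon mass $M_g$. The propagator is held fixed, so $\kappa_{\rm nl}$ is absent. Equations (12) and (14)–(16) then give the complete third-order splitting.

Its sign follows from the monotonicity of $W$ on $0\le q\le2p$. Write $I=(m/8\pi R^2)\,y^{-1}\arctan y$ with $y=mq/2R$. Both $R$ and $y$ increase with $q$, so $I$ is positive and decreasing. Its coefficient in Eq. (14) is also positive and decreasing, and $B$ is decreasing. Hence $W$ decreases with $q$. At $q=2p$ we have $R=m^2+2p^2$ and

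$$
\arctan\frac{2p}{m}-\arctan\frac pm=\arctan\frac{mp}{R},
$$

which gives $W=2M_q^2I\ge0$. It follows that $W>0$ for $q<2p$, and so $S(p)<0$ for all $p$.

Moreover, $4w_f^-={\rm sech}^2[(E-\mu)/2T]-{\rm sech}^2[(E+\mu)/2T]$ is positive for $\mu>0$. At third order the model therefore has $D_s^Q>D_s^{\bar Q}$ for every $T$, every $\mu>0$ and all quasi-particle masses.

For slow quasi-particles, $p\ll M_q,M_g$, Eq. (14) gives $d\sigma_3/d\sigma_{\rm Born}=-2\lambda M_q/M_g$. The Born colour factor is $C_F/2$. With Boltzmann statistics, and neglecting the heavier gluons as scatterers, we find for $N=3$

$$
\mathcal A=\frac56\,\alpha_s\,\frac{M_q}{M_g}\tanh\frac{\mu}{T}. \tag{23}
$$

In Ref. [1], $M_q/M_g=2/3$ and $\alpha_s$ exceeds one near $T_c$. Equation (23) is not quantitative at such couplings, but it shows that no small parameter protects the equality of charm and anticharm diffusion there once $\mu\sim T$.

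The energy loss of a heavy quark with fixed velocity $v<1$ follows from the same diagram. We return to weak coupling and massless quarks. The counting of insertions applies with one force operator instead of two, so the order-$g^6$ term is given by unscreened scattering in the rest frame of the heavy quark.

In that frame the plasma distributions have the argument $\gamma p(1+v\cos\theta)$, with $\gamma=(1-v^2)^{-1/2}$. A unit density of quarks with momentum $\mathbf p$ exerts the third-order mean force $\lambda^3S\,\mathbf p/2p^2=-2\pi^2\lambda^3\mathbf p/p^2$. The longitudinal force is boost invariant and equals $dE/dx$. Rescaling $p$, we obtain for the odd part

$$
\Big(\frac{dE}{dx}\Big)_-=-\mathcal C\alpha_s^3T^2\sum_f\Phi\Big(\frac{\mu_f}{T}\Big)\int_{-1}^1\frac{z\,dz}{\gamma^2(1+vz)^2}. \tag{24}
$$

The remaining integral is elementary, and

$$
\Big(-\frac{dE}{dx}\Big)_{\bar Q}-\Big(-\frac{dE}{dx}\Big)_{Q}=4\,\mathcal C\alpha_s^3T^2\Big[\frac1v-\frac{1-v^2}{2v^2}\ln\frac{1+v}{1-v}\Big]\sum_f\Phi\Big(\frac{\mu_f}{T}\Big)+o(g^6). \tag{25}
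$$

At this order the antiquark loses more energy at every velocity when $\mu_f>0$. The bracket is the function that multiplies the leading logarithm of the Born energy loss [20]. For small $v$ it tends to $2v/3$. Equation (25) then agrees with the leading term of Eq. (20) through the Einstein relation $-dE/dx=\kappa v/2T$.

We note finally that the linear term is accessible near $T_c$ without a sign problem. Lattice studies use the real part of the colour-electric correlator on a Polyakov loop [7,21]. The first $\mu$ derivative of the correlator is determined at $\mu=0$ by the correlation of its imaginary part with the quark number. Equation (20) gives the high-temperature limit of the corresponding transport coefficient.

---

[1] H. Berrehrah, P. B. Gossiaux, J. Aichelin, W. Cassing, J. M. Torres-Rincon and E. Bratkovskaya, arXiv:1406.5322.

[2] H. Berrehrah et al., arXiv:1502.01700; I. Grishmanovskii et al., arXiv:2503.22311.

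[3] J. Lou et al., arXiv:2509.23872.

[4] R. Rougemont et al., arXiv:1507.06556.

[5] G. D. Moore and D. Teaney, Phys. Rev. C 71, 064904 (2005).

[6] S. Caron-Huot and G. D. Moore, Phys. Rev. Lett. 100, 052301 (2008); JHEP 02 (2008) 081.

[7] L. Altenkort et al., Phys. Rev. Lett. 130, 231902 (2023).

[8] L.-W. Chen, C. M. Ko, W. Liu and B.-W. Zhang, arXiv:1103.0916.

[9] W. H. Barkas, J. N. Dyer and H. H. Heckman, Phys. Rev. Lett. 11, 26 (1963); for the relativistic second-Born correction to stopping, J. D. Jackson and R. L. McCarthy, Phys. Rev. B 6, 4131 (1972).

[10] C. D. Hu and E. Zaremba, Phys. Rev. B 37, 9268 (1988).

[11] J. M. Pitarke, R. H. Ritchie and P. M. Echenique, Phys. Rev. B 52, 13883 (1995).

[12] D. Bödeker and M. Laine, arXiv:hep-ph/0108034.

[13] J. Casalderrey-Solana and D. Teaney, Phys. Rev. D 74, 085012 (2006).

[14] I. Danhoni and G. D. Moore, arXiv:2408.00524.

[15] S. Caron-Huot, JHEP 04 (2009) 004.

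[16] E. G. d'Agliano, P. Kumar, W. Schaich and H. Suhl, Phys. Rev. B 11, 2122 (1975).

[17] R. H. Dalitz, Proc. R. Soc. Lond. A 206, 509 (1951).

[18] W. A. McKinley and H. Feshbach, Phys. Rev. 74, 1759 (1948).

[19] S. J. Wallace, Ann. Phys. (N.Y.) 78, 190 (1973).

[20] E. Braaten and M. H. Thoma, Phys. Rev. D 44, R2625 (1991).

[21] S. Caron-Huot, M. Laine and G. D. Moore, JHEP 04 (2009) 053.
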